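\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{A short proof of posterior contraction for inverse problems\\ with unknown operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Trabs' general contraction theorem for linear inverse problems in which the operator depends on a parameter observed with noise. Instead of constructing an estimator and tests for the unknown function, we show that the residuals of a posterior draw are about as small as the noise. A deterministic stability estimate then yields the rate. The argument gives an exponential bound with explicit constants, needs no sieve condition, and uses the ill-posedness assumption only for the true operator.
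\end{abstract}

\section{Introduction}

Contraction rates are the standard frequentist justification of Bayesian methods for inverse problems. Outside conjugate models they are usually obtained indirectly: one constructs an estimator, proves a concentration inequality for it and converts the estimator into a test. This is laborious if the operator is uncertain, since the estimator has to invert a random matrix. The purpose of this note is to show that the detour can be avoided.

We observe
\begin{equation}\label{eq:model}
Y=K_\theta f+\epsilon Z\qquad\text{and}\qquad T=\theta+\delta W,
\end{equation}
where $f\in L^2=L^2(\mathcal D)$ is the function of interest, $K_\theta$ is a bounded linear operator on $L^2$ indexed by a nuisance parameter $\theta$, and $Z,W$ are independent Gaussian white noises with levels $\epsilon,\delta>0$. The model includes noisy singular values, cf. Cavalier and Hengartner \cite{CH}, and noisy matrix entries, cf. Efromovich and Koltchinskii \cite{EK} and Hoffmann and Rei\ss{} \cite{HR}.

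The Bayesian analysis of \eqref{eq:model} is due to Trabs \cite{Trabs}. His main result, Theorem~5 in the arXiv version, derives a contraction rate for $f$ from a small ball condition on finite dimensional projections of $K_\theta f$ and $\theta$. Its proof follows the testing approach of Ghosal, Ghosh and van der Vaart \cite{GGV} with the plug-in tests of Gin\'e and Nickl \cite{GN11}. For known operators this route was taken by Ray \cite{Ray} and by Gugushvili, van der Vaart and Yan \cite{GVY}. In \cite{Trabs} it requires a truncated Galerkin estimator built from $K_T$, a perturbation bound for the inverse of the random Galerkin matrix, the Borell--Sudakov--Tsirelson inequality, error bounds for tests against an unbounded alternative, and a high probability lower bound for the normalising constant from \cite{GN16}.

We will prove the theorem without these ingredients. The idea is to look at the residuals $(Y-K_\theta f)/\epsilon$ and $(T-\theta)/\delta$ of a posterior draw $(f,\theta)$. If the data were generated from the prior, they would be exactly white noise. The small ball condition and one application of the Cauchy--Schwarz inequality transfer their tail bounds to data generated by a fixed truth $(f_0,\theta_0)$. Hence a posterior draw and the truth both fit the data, and by the triangle inequality they fit each other. What remains is a deterministic estimate for the fixed operator $K_{\theta_0}$.

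Each part of this argument has predecessors. Passing from the direct to the inverse problem by a stability estimate is the strategy of Vollmer \cite{Vollmer} and of Knapik and Salomond \cite{KS}, and our estimate is a form of C\'ea's lemma \cite{Cea}, cf. also \cite{CHR}. Transferring statements from the prior predictive law to the true law goes back to Schwartz \cite{Schwartz} and has been developed systematically by Kleijn \cite{Kleijn}. The $\chi^2$ version of this transfer is used, for instance, by Cannella, Teh, Han and Polyanskiy \cite[Section~C.1.1]{CTHP} in an empirical Bayes problem. The cancellation of the high coordinates of $\theta$ and the absorption of $\|f\|$ in the last step are taken from \cite{Trabs}. Our contribution is to apply the transfer to the residuals, measured in a seminorm adapted to the operator, which makes the estimator and the tests built on it unnecessary.

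Section~\ref{sec:setting} introduces the posterior distribution. The theorem is stated and compared with its original form in Section~\ref{sec:rates}. Section~\ref{sec:proofs} contains the proofs, which rely on none of the results cited above.

\section{Setting and posterior distribution}\label{sec:setting}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2$, of $\ell^2$ and of Euclidean spaces. As in \cite{Trabs}, the parameter set $\Theta$ is a subset of $\ell^2$, or of $\R^p$ in the parametric case. The noise $Z$ is the isonormal process on $L^2$, and $W=(W_k)_k$ has independent standard normal coordinates. Throughout, $\P$ and $\E$ refer to observations generated by a fixed pair $(f_0,\theta_0)\in L^2\times\Theta$.

The likelihood ratio of $(f,\theta)$ with respect to $(f_0,\theta_0)$, evaluated at these observations, is
\[
p_{f,\theta}=\exp\Big(\frac{\langle K_\theta f-K_{\theta_0}f_0,Z\rangle}{\epsilon}-\frac{\|K_\theta f-K_{\theta_0}f_0\|^2}{2\epsilon^2}+\frac{\langle\theta-\theta_0,W\rangle}{\delta}-\frac{\|\theta-\theta_0\|^2}{2\delta^2}\Big),
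\]
where the pairings with $Z$ and $W$ are almost surely convergent series. We consider priors on $L^2\times\Theta$ of the form
\begin{equation}\label{eq:prior}
\mathrm d\Pi(f,\theta)=\mathrm d\Pi_f(f)\otimes\bigotimes_{k\ge1}\beta_k(\theta_k)\dd\theta_k
\end{equation}
with a Borel probability measure $\Pi_f$ on $L^2$ and probability densities $\beta_k$. For Borel sets $B\subseteq L^2\times\Theta$, Bayes' formula reads
\begin{equation}\label{eq:posterior}
\Pi(B\,|\,Y,T)=\frac{\int_Bp_{f,\theta}\dd\Pi(f,\theta)}{\int_{L^2\times\Theta}p_{f,\theta}\dd\Pi(f,\theta)}.
\end{equation}

\section{Contraction rates}\label{sec:rates}

Fix an orthonormal basis $(\phi_k)$ of $L^2$ in which every index $k$ has an integer level $|k|$. Let $V_j$ be the span of $\{\phi_k:|k|\le j\}$, with dimension $d_j<\infty$ and orthogonal projection $P_j$, and put $K_{\theta,j}:=P_jK_\theta|_{V_j}$. On sequences, $P_j$ denotes the projection onto the first $l_j$ coordinates. These projections are nested as well, i.e. $l_j\le l_{j+1}$, as is implicit in \cite{Trabs}. The first two assumptions are those of that paper.

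\begin{assumption}\label{ass:band}
For some integer $m\ge0$ and all $\theta\in\Theta$ we have $\langle K_\theta\phi_l,\phi_k\rangle=0$ whenever $\big||l|-|k|\big|>m$.
\end{assumption}

\begin{assumption}\label{ass:lip}
The operator $K_{\theta,j}$ is a function of $P_j\theta$. There are norms $\|\cdot\|_j$ on $\R^{l_j}$ and constants $L,C,c>0$ such that, for all $j$, all $\theta,\theta'\in\Theta$ and all $x>0$,
\[
\|K_{\theta,j}-K_{\theta',j}\|_{V_j\to V_j}\le L\|P_j(\theta-\theta')\|_j
\qquad\text{and}\qquad
\P\big(\|P_jW\|_j>C(x+\sqrt{d_j})\big)\le e^{-cx^2}.
\]
\end{assumption}

Increasing $C$ and decreasing $c$ if necessary, we take $C\ge2$ and $c\le1$. The third assumption describes the ill-posedness. It is imposed on every $K_\theta$ in \cite{Trabs}, whereas we need it only at the truth.

\begin{assumption}\label{ass:ill}
The operator $K_{\theta_0}$ is self-adjoint, and there are a constant $Q>0$ and a decreasing sequence $(\sigma_j)$ of positive numbers with
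\[
Q^{-1}\sum_k\sigma_{|k|}\langle v,\phi_k\rangle^2\le\langle K_{\theta_0}v,v\rangle\le Q\sum_k\sigma_{|k|}\langle v,\phi_k\rangle^2\qquad\text{for all }v\in L^2.
\]
\end{assumption}

\begin{thm}\label{thm:main}
Grant Assumptions~\ref{ass:band}, \ref{ass:lip} and \ref{ass:ill}, and consider \eqref{eq:model} with noise levels $\epsilon_n,\delta_n$ and priors $\Pi_n$ of the form \eqref{eq:prior}. Let $j_n$ be integers and let $\kappa_n,\xi_n>0$ satisfy $\xi_n\to0$ and $r_n:=\kappa_n/(\epsilon_n\vee\delta_n)\to\infty$. Suppose that, for positive constants $c_1,c_2,C_0,C_1,R$ and all sufficiently large $n$,
\begin{equation}\label{eq:conditions}
d_{j_n}\le c_1r_n^2,\qquad\frac{\kappa_n}{\sigma_{j_n}}\le c_2\xi_n,\qquad\|f_0\|\le R,\qquad\|f_0-P_{j_n}f_0\|\le C_0\xi_n
\end{equation}
and
\begin{equation}\label{eq:smallBall}
\Pi_n\Big((f,\theta)\in V_{j_n}\times\Theta:\frac{\|P_{j_n+m}(K_\theta f-K_{\theta_0}f_0)\|^2}{\epsilon_n^2}+\frac{\|P_{j_n+m}(\theta-\theta_0)\|^2}{\delta_n^2}\le r_n^2\Big)\ge e^{-C_1r_n^2}.
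\end{equation}
Set $M:=C\big(\sqrt{c_1}+\sqrt{(C_1+3)/c}\big)$ and $D:=4MQc_2(1+LR)+2(1+Q)C_0$. Then for all sufficiently large $n$
\[
\E\big[\Pi_n\big(f\in V_{j_n}:\|f-f_0\|>D\xi_n\,\big|\,Y,T\big)\big]\le3e^{-r_n^2}.
\]
In particular, this posterior probability tends to zero in $\P$-probability.
\end{thm}

Theorem~\ref{thm:main} contains \cite[Theorem~5]{Trabs}. Conditions \eqref{eq:conditions} and \eqref{eq:smallBall} are unchanged, and the last sentence is the conclusion obtained there. The remaining hypotheses of that theorem are not needed. These are the bound on the prior mass outside a sieve $\mathcal F_n$, the bound $l_j\le d_j^2$, and the limits $\epsilon_n,\delta_n,\kappa_n\to0$, $j_n\to\infty$ and $\delta_n\sqrt{d_{j_n}}/\sigma_{j_n}\to0$. As in the original, $V_{j_n}$ may be replaced by $L^2$ in the conclusion if the prior for $f$ is supported on $V_{j_n}$.

\begin{rem}
Restricting Assumption~\ref{ass:ill} to $\theta_0$ matters in simple examples. If $K_\theta\phi_k=\theta_k\phi_k$ and $|k|=k$, its uniform version confines $\theta_k$ to $[\sigma_k/Q,Q\sigma_k]$, which excludes Gaussian densities $\beta_k$. For the heat equation, with eigenvalues $e^{-\theta\pi^2k^2t}$, no sequence $(\sigma_k)$ serves two different values of $\theta$.
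\end{rem}

The probabilistic content of the theorem is the following inequality for the Gaussian shift model $X=h+N$ with true value $h=0$.

\begin{prop}\label{prop:shift}
Let $N$ be a standard normal vector in a Euclidean space $H$ and let $\nu$ be a probability measure on $H$. Define
\[
\lambda_h:=e^{\langle h,N\rangle-\|h\|^2/2}\qquad\text{and}\qquad\nu(A\,|\,N):=\frac{\int_A\lambda_h\dd\nu(h)}{\int_H\lambda_h\dd\nu(h)}.
\]
For every seminorm $q$ on $H$ and all $r,t>0$ with $\nu(\|h\|\le r)>0$ we have
\[
\E\big[\nu\big(q(h)>2t\,\big|\,N\big)\big]\le2\Big(\frac{e^{r^2}\,\P(q(N)>t)}{\nu(\|h\|\le r)}\Big)^{1/2}.
\]
\end{prop}

In words, the posterior contracts in every seminorm in which the noise is small. The dimension of $H$ does not appear. This is essential, because we will have $\dim H=d_{j_n+m}+l_{j_n+m}$, a quantity which \eqref{eq:conditions} does not control.

\section{Proofs}\label{sec:proofs}

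We begin with the stability estimate.

\begin{lem}\label{lem:stability}
Under Assumption~\ref{ass:ill}, every $f\in V_j$ satisfies
\[
\|f-f_0\|\le\frac{Q}{\sigma_j}\|P_jK_{\theta_0}(f-f_0)\|+(1+Q)\|f_0-P_jf_0\|.
\]
\end{lem}

\begin{proof}
Write $K=K_{\theta_0}$, $|v|_K=\langle Kv,v\rangle^{1/2}$ and $f-f_0=u-g$, where $u=f-P_jf_0\in V_j$ and $g=f_0-P_jf_0\perp V_j$. Since $(\sigma_j)$ decreases, Assumption~\ref{ass:ill} gives $\|u\|\le(Q/\sigma_j)^{1/2}|u|_K$ and $|g|_K\le(Q\sigma_j)^{1/2}\|g\|$. By the Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle$ and for $\langle K\cdot,\cdot\rangle$,
\[
|u|_K^2=\langle P_jK(f-f_0),u\rangle+\langle Kg,u\rangle\le\Big((Q/\sigma_j)^{1/2}\|P_jK(f-f_0)\|+(Q\sigma_j)^{1/2}\|g\|\Big)|u|_K.
\]
Hence $\|u\|\le Q\sigma_j^{-1}\|P_jK(f-f_0)\|+Q\|g\|$, and it remains to add $\|g\|$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:shift}}

Put $\alpha=\P(q(N)>t)$, $B=\{\|h\|\le r\}$ and $b=\nu(B)$. The posterior probability of a large residual $N-h$ is $U/S$, where
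\[
U=\int_H\mathbf 1_{\{q(N-h)>t\}}\lambda_h\dd\nu(h)\qquad\text{and}\qquad S=\int_H\lambda_h\dd\nu(h).
\]
Under the measure $\lambda_h\dd\P$ the vector $N-h$ is standard normal, so $\E[U]=\alpha$ by Fubini's theorem. Jensen's inequality on $B$ gives $S^{-1}\le b^{-2}\int_B\lambda_h^{-1}\dd\nu(h)$. Since $\E[\lambda_h^{-1}]=e^{\|h\|^2}$, it follows that $\E[S^{-1}]\le e^{r^2}/b$. Using $U/S\le1$ and the Cauchy--Schwarz inequality, we get
\[
\E[U/S]\le\E\big[(U/S)^{1/2}\big]\le\big(\E[U]\,\E[S^{-1}]\big)^{1/2}\le\big(\alpha e^{r^2}/b\big)^{1/2}.
\]
If $q(h)>2t$, then $q(N)>t$ or $q(N-h)>t$. The expectation in the proposition is therefore at most $\alpha+\E[U/S]$. Finally, $\alpha\le(\alpha e^{r^2}/b)^{1/2}$ because $\alpha,b\le1$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We take $n$ so large that \eqref{eq:conditions} and \eqref{eq:smallBall} hold and $4MQLc_2\xi_n\le1$, and we drop the index $n$.

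\medskip
\emph{Step 1: Reduction to a Gaussian shift.} In $H=V_{j+m}\times\R^{l_{j+m}}$ set
\[
h(f,\theta)=\Big(\frac{P_{j+m}(K_\theta f-K_{\theta_0}f_0)}{\epsilon},\frac{P_{j+m}(\theta-\theta_0)}{\delta}\Big)\qquad\text{and}\qquad N=(P_{j+m}Z,P_{j+m}W).
\]
Let $\Pi'=\Pi(\,\cdot\,|\,f\in V_j)$ and let $\nu$ be the law of $h(f,\theta)$ under $\Pi'$. By \eqref{eq:smallBall} these are well defined and $\nu(\|h\|\le r)\ge e^{-C_1r^2}$.

For $f\in V_j$, Assumption~\ref{ass:band} gives $K_\theta f=K_{\theta,j+m}f\in V_{j+m}$. Thus $h(f,\theta)$ depends only on $(f,P_{j+m}\theta)$, and the component of $K_\theta f-K_{\theta_0}f_0$ orthogonal to $V_{j+m}$ does not depend on $(f,\theta)$ at all. Consequently
\[
p_{f,\theta}=\lambda_{h(f,\theta)}\,G,
\]
where $G$, the likelihood ratio of the remaining coordinates, depends on $(f,\theta)$ only through $(\theta_k)_{k>l_{j+m}}$. For fixed noise, the two factors are independent under $\Pi'$ by \eqref{eq:prior}. Moreover $0<\int G\dd\Pi'<\infty$ almost surely, as $G>0$ and $\E[G]=1$. We restrict the denominator in \eqref{eq:posterior} to $V_j\times\Theta$ and cancel $\int G\dd\Pi'$. This yields
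\begin{equation}\label{eq:reduction}
\Pi\big(f\in V_j,\ h(f,\theta)\in A\,\big|\,Y,T\big)\le\nu(A\,|\,N)\qquad\text{for Borel sets }A\subseteq H.
\end{equation}

\emph{Step 2: Posterior draws fit the truth.} Consider the seminorm $q(z,w)=\|P_jz\|\vee\|P_jw\|_j$ on $H$. Markov's inequality and $\E[e^{\|P_jZ\|^2/4}]=2^{d_j/2}$ show that $\P(\|P_jZ\|>2(x+\sqrt{d_j}))\le e^{-x^2}$. Together with Assumption~\ref{ass:lip} we obtain $\P(q(N)>C(x+\sqrt{d_j}))\le2e^{-cx^2}$. Choosing $x=r\sqrt{(C_1+3)/c}$ and recalling $d_j\le c_1r^2$, we find
\[
\P(q(N)>Mr)\le2e^{-(C_1+3)r^2}.
\]
Now \eqref{eq:reduction} and Proposition~\ref{prop:shift} with $t=Mr$ give
\begin{equation}\label{eq:fit}
\E\big[\Pi\big(f\in V_j,\ q(h(f,\theta))>2Mr\,\big|\,Y,T\big)\big]\le2\sqrt2\,e^{-r^2}\le3e^{-r^2}.
\end{equation}

\emph{Step 3: Inversion.} Let $f\in V_j$ and $\theta\in\Theta$ satisfy $q(h(f,\theta))\le2Mr$. Since $(\epsilon\vee\delta)r=\kappa$, both $\|P_j(K_\theta f-K_{\theta_0}f_0)\|$ and $\|P_j(\theta-\theta_0)\|_j$ are at most $2M\kappa$. Therefore, by Assumption~\ref{ass:lip},
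\[
\|P_jK_{\theta_0}(f-f_0)\|=\big\|P_j(K_\theta f-K_{\theta_0}f_0)-(K_{\theta,j}-K_{\theta_0,j})f\big\|\le2M\kappa(1+L\|f\|).
\]
Lemma~\ref{lem:stability}, \eqref{eq:conditions} and $\|f\|\le R+\|f-f_0\|$ imply
\[
\|f-f_0\|\le2MQc_2\xi\big(1+LR+L\|f-f_0\|\big)+(1+Q)C_0\xi\le\tfrac12D\xi+\tfrac12\|f-f_0\|,
\]
that is, $\|f-f_0\|\le D\xi$. Hence the event $\{f\in V_j,\ \|f-f_0\|>D\xi\}$ is contained in the event in \eqref{eq:fit}, which proves the bound. Convergence in probability follows from Markov's inequality.\qed

\end{document}
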